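\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\Ess{{\mathcal{E}}}
\def\Irr{\mathrm{Irr}}
\def\Dis{\mathrm{Dis}}
\def\width{\mathrm{width}}

\begin{document}
\pagestyle{plain}
\title{The order dimension of the Bruhat order in type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A07, 20F55, 05E16}
\keywords{Bruhat order, order dimension, bigrassmannian, essential set}

\begin{abstract}
The order dimension of the Bruhat order was computed in types $A$ and $B$ by
[Reading '02], and is a quadratic quasi-polynomial in the rank. We show that for
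the remaining infinite family $D_n$ it equals
$\frac34n^2-\frac{\sqrt3}{4}n^{3/2}+O(n)$, so that no such formula exists. The
proof starts from the reduction of [Reiner--Woo--Yong '11] to Grassmannians by
means of {\it essential sets}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro-section}

The Bruhat order on the symmetric group $S_n$ has a classical numerical
description, going back to Ehresmann \cite{Ehresmann}: one has $u\le w$ exactly when
$$
\#\{p\le i: u(p)>j\}\ \le\ \#\{p\le i: w(p)>j\}\qquad\text{for } 1\le i,j\le n-1 .
$$
This realizes $S_n$ as a subposet of $\ZZ^{(n-1)^2}$. The least $N$ for which a
finite poset $P$ is isomorphic to a subposet of $\ZZ^N$ is its {\bf order
dimension} $\dim(P)$. Equivalently, it is the least number of linear extensions
whose intersection is $P$; see \cite{DushnikMiller, Trotter}. It is natural to ask
how many coordinates the Bruhat order of a finite Coxeter group really needs.

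This question was taken up by Reading \cite{Reading}, building on Lascoux and
Sch\"utzenberger \cite{LS} and Geck and Kim \cite{GeckKim}. Three notions are involved.
\begin{enumerate}
\item[$\bullet$] The {\bf essential set} $\Ess(w)$ consists of the minimal elements
of $\{u: u\not\le w\}$. The name is from Reiner, Woo and Yong \cite{RWY}, after
Fulton \cite{Fulton}.
\item[$\bullet$] An element $v$ is {\bf join-irreducible} if it is not the least
upper bound of a set of other elements. Such elements form a subposet $\Irr(P)$.
\item[$\bullet$] An element $v$ is a {\bf dissector} if $\Ess(w)=\{v\}$ for some $w$.
Such elements form a subposet $\Dis(P)$.
\end{enumerate}
Reading proved that
\begin{equation}
\label{Reading-bounds}
\width(\Dis(P))\ \le\ \dim(P)\ \le\ \width(\Irr(P)).
\end{equation}
In types $A$, $B$, $H$ and $I$ every join-irreducible is a dissector, so the two
bounds agree. In particular he found
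$$
\dim(A_n)=\left\lfloor\frac{(n+1)^2}{4}\right\rfloor,\qquad \dim(B_n)=\binom n2+1 .
$$
In type $D$ the bounds separate, and he obtained only numerical estimates in small
rank. Later work has treated infinite Coxeter groups \cite{ReadingWaugh} and higher
Bruhat orders \cite{Poliakova}, but to our knowledge not even the leading term of
$\dim(D_n)$ has been found.

Our main result gives the first two terms.

\begin{theorem}
\label{main-theorem}
The Bruhat order on the Coxeter group $D_n$ has order dimension
$$
\dim(D_n)=\frac34\,n^2-\frac{\sqrt3}{4}\,n^{3/2}+O(n).
$$
\end{theorem}

We do not determine the $O(n)$ term, so the exact value remains open. However, the
theorem rules out both the kind of answer and the method that serve in the other
infinite families.

\begin{corollary}
\label{main-corollary}
The sequence $\dim(D_n)$ does not eventually agree with any quasi-polynomial.
The upper bound in \eqref{Reading-bounds} exceeds it by at least
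$\frac{\sqrt3}{4}n^{3/2}-O(n)$.
\end{corollary}

Our starting point is the idea used in \cite{RWY} to present the cohomology of a
Schubert variety. A lower Bruhat interval is controlled by its essential set, each
essential element has a single descent on either side, and so the problem can be
passed to the Grassmannians named by those descents. We use this reduction with
linear extensions in place of ideal generators. In type $D$, the relative positions
of a point in one isotropic Grassmannian and a point in another form a poset
containing many antichains of size three. Each such antichain gives six ordered
pairs that must be reversed by some linear extension.

The exponent $3/2$ arises as follows. The antichains come in levels, with about
$n^2/4$ on the largest level. A linear extension reverses on average two pairs per
level, which accounts for $\frac34n^2$. Once in its course it can reverse a third.
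These extra reversals are best spent on about $\sqrt{3n}$ levels around the largest one.

Section~\ref{reduction-section} carries out the reduction.
Section~\ref{lower-section} proves the lower bound in Theorem~\ref{main-theorem},
in an explicit form valid for every $n$ (Theorem~\ref{lower-theorem}).
Section~\ref{upper-section} constructs an embedding that matches it.

\section{Reducing comparisons in $D_n$ to pairs of Grassmannians}
\label{reduction-section}

Let $n\ge4$, and let $W=D_n$ be the group of signed permutations
$w=[w(1),\ldots,w(n)]$ with an even number of negative entries. Its Coxeter
generators $S$ are $s_0=[-2,-1,3,\ldots,n]$ and the adjacent transpositions
$s_1,\ldots,s_{n-1}$.

\subsection{Profiles}
For a pair $x=(i,j)$ of nonnegative integers put $|x|=i+j$, and write $d(x,y)$ for
the $\ell^1$ distance. Define
$$
\begin{aligned}
a_w(x)&:=\#\{p>i: w(p)>j\}, &\qquad \alpha_w(x)&:=2n-|x|-2a_w(x),\\
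b_w(x)&:=\#\{p>i: w(p)<-j\}, & \beta_w(x)&:=|x|+2b_w(x).
\end{aligned}
$$
Call $x$ a {\bf position} if $i,j\ge1$. Say that $w$ is {\bf closed} at a position
$x$ if $\alpha_w(x)=\beta_w(x)$; its {\bf sign} there is $(-1)^{b_w(0,j)}$. The
{\bf profile} $\pi_x(w)$ is the pair $(\alpha_w(x),\beta_w(x))$, together with the
sign if $w$ is closed at $x$. Profiles are ordered componentwise, except that
$(k,k,+)$ and $(k,k,-)$ are incomparable.

The following properties will be used throughout.
\begin{enumerate}
\item[(a)] Both $\alpha_w(x)$ and $\beta_w(x)$ have the parity of $|x|$, and both
change by exactly $1$ when $x$ moves to an adjacent point.
\item[(b)] One always has $\alpha_w(x)\le\beta_w(x)$. If $i,j\le n$, then
$\beta_w(x)-\alpha_w(x)=2m$, where $m=\#\{p\le i:|w(p)|\le j\}\le\min(i,j)$, and
$$
|i-j|\le\alpha_w(x)\le 2n-|x|,\qquad |x|\le\beta_w(x)\le 2n-|i-j| .
$$
\item[(c)] Suppose $w$ is closed at adjacent positions $x$ and $x'$, and
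$\beta_w(x')=\beta_w(x)+1$. Then its signs at $x$ and $x'$ are opposite if
$x'=(i,j-1)$, and equal otherwise.
\item[(d)] {\bf Proctor's criterion}: $u\le w$ if and only if $\pi_x(u)\le\pi_x(w)$
for every position $x$, and $b_u(x)\le b_w(x)$ for every $x$ with $ij=0$.
\end{enumerate}
Properties (a) and (b) are immediate from the definitions. In (c) there is nothing
to prove if $x$ and $x'$ have the same second coordinate. Otherwise let $j^*$ be the
larger second coordinate. By closedness the entry $\pm j^*$ occurs after the $i$th
place, so $b_w(0,\cdot)$ and $b_w(i,\cdot)$ change by the same amount in passing from
$x$ to $x'$. This amount is $0$ for $x'=(i,j+1)$ and $1$ for $x'=(i,j-1)$.
Property (d) is due to Proctor \cite{Proctor}, in the form of
\cite[Theorems 8.1.8 and 8.2.8]{BB}. In the notation there,
$w[-i-1,j+1]=b_w(i,j)$ and $w[i,j+1]=n-j-a_w(i,j)$, and ``closed'' means that
$[-i,i]\times[-j,j]$ is an empty rectangle.

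\subsection{Double cosets and essential sets}
In this subsection fix $x=(i,j)$ with $2\le i,j\le n-1$, and put
$I=S\setminus\{s_j\}$ and $J=S\setminus\{s_i\}$.

\begin{lemma}
\label{coset-lemma}
The fibers of $\pi_x$ are the double cosets $W_IwW_J$. The pairs $(\alpha,\beta)$
that occur are those with $\alpha\equiv\beta\equiv|x| \pmod 2$ and
\begin{equation}
\label{profile-range}
\beta\ge|x|,\qquad \alpha\le 2n-|x|,\qquad 0\le\beta-\alpha\le2\min(i,j),
\end{equation}
and those with $\alpha=\beta$ occur with both signs.

Moreover, let $v$ be the shortest element of its double coset, and put
$\beta=\beta_v(x)$ and $2m=\beta_v(x)-\alpha_v(x)$. For $y=(y_1,y_2)$ with
$1\le y_1,y_2\le n$ and $d=d(x,y)$, one has
\begin{equation}
\label{cone-estimate}
\begin{aligned}
\beta_v(y)&\le\max\{\,|y|,\ \beta-d\,\},\\
\alpha_v(y)&\le\max\{\,|y_1-y_2|,\ \beta-d-2\min(m,y_1,y_2)\,\}.
\end{aligned}
\end{equation}
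\end{lemma}

\begin{proof}
The group $W_J=D_i\times S_{n-i}$ permutes the first $i$ places, permutes the
remaining places, and changes an even number of signs in the first $i$ places. The
group $W_I$ acts in the same way on absolute values, with $j$ in place of $i$. These
operations preserve the profile. Put $b=b_w(x)$ and $e=i+j+b-m$. The same operations
bring $w$ to the form
$$
z=[\,1,\ldots,m,\ \ j+b+1,\ldots,e,\ \ -(j+b),\ldots,-(j+1),\ \ m+1,\ldots,j,\ \ e+1,\ldots,n\,],
$$
except perhaps for the sign of the first entry and the sign of the entry $\pm1$. If
$m\ge1$ these are the same entry, and its sign is forced by parity. If $m=0$ there
are two possibilities, which have opposite signs at $x$. Such a $z$ exists whenever
$0\le m\le\min(i,j)$, $b\ge0$ and $e\le n$, and these conditions are
\eqref{profile-range}. This proves the first paragraph.

Since $v\le z$, it suffices to prove \eqref{cone-estimate} for $z$. The two
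exceptional entries are not counted by $a_z(y)$ or $b_z(y)$. Write $t^+=\max(t,0)$.
The third run of $z$ gives
$$
b_z(y)=\bigl(b-(y_1-i)^+-(y_2-j)^+\bigr)^+ ,
$$
which is the first estimate. For the second, note that $\alpha_z(y)\le|y_1-y_2|$ as
soon as $a_z(y)\ge n-\max(y_1,y_2)$. This is the case if $\max(y_1,y_2)\ge e$.
Otherwise the last run contributes $n-e$ to $a_z(y)$, the first contributes
$(m-\max(y_1,y_2))^+$, and the second and fourth contribute
$$
\min\{(i-y_1)^+-(m-y_1)^+,\ e-y_2\},\qquad \min\{(j-y_2)^+-(m-y_2)^+,\ e-y_1\}.
$$
If either minimum is attained by its second term, then again
$a_z(y)\ge n-\max(y_1,y_2)$. If not, then
$$
a_z(y)=n-e+(i-y_1)^++(j-y_2)^+-(m-\min(y_1,y_2))^+ ,
$$
which says that $\alpha_z(y)=\beta-d-2\min(m,y_1,y_2)$.
\end{proof}

The next proposition is where essential sets enter. It lets us compare an arbitrary
element with a longest coset representative by looking at one position only.

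\begin{proposition}
\label{essential-proposition}
Let $w$ be the longest element of $W_IwW_J$. Then $u\le w$ if and only if
$\pi_x(u)\le\pi_x(w)$.
\end{proposition}

\begin{proof}
One direction is part of (d). For the other, we use \cite[Theorem 3.2(i)]{RWY}: if
$w$ is longest in $wW_J$, then no element of $\Ess(w)$ has a right descent in $J$.
Applying this to $w^{-1}$ as well, no $v\in\Ess(w)$ has a left descent in $I$.
Projection to a parabolic quotient preserves order \cite[Proposition 2.5.1]{BB}, so
$\{u:u\ge v\}$ is a union of double cosets for each $v\in\Ess(w)$. Hence so is
$\{u:u\le w\}$.

Two distinct comparable profiles are joined by a path within \eqref{profile-range}
whose steps raise $\alpha$ or $\beta$ by $2$. Indeed, raise $\beta$ if it is below
its target and $\beta-\alpha<2\min(i,j)$, and raise $\alpha$ otherwise. It therefore
suffices to realize each such step, with any signs, by a Bruhat relation between
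some two representatives.

Let $t$ represent the end of the step at which $\beta-\alpha$ is smaller. The other
end is not closed, so it carries no sign. There are places $p\le i<p'$ with
$|t(p)|>j\ge|t(p')|$. Exchanging these two entries, with or without negating both, is
multiplication by a reflection. One choice raises $a_t(x)$ by $1$, and the other
raises $b_t(x)$ by $1$. So one of them produces the other end of the step. Elements
that differ by a reflection are comparable, and (d) determines the direction.
\end{proof}

\subsection{Nodes}
A {\bf site} is a pair $\nu=(x,k)$, where $x=(i,j)$ is a position and
$k\equiv|x|\pmod2$. We call $k$ its {\bf level}. A site is a {\bf node} if it is of
one of three kinds:
$$
\begin{array}{ll}
\text{{\bf full}:} & |x|\le k\le 2n-|x|,\\
\text{{\bf low}:} & k<|x|\quad\text{and}\quad |i-j|+2\le k\le 2n-|x|,\\
\text{{\bf high}:} & k>2n-|x|\quad\text{and}\quad |x|\le k\le 2n-2-|i-j| .
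\end{array}
$$
Low and high nodes have $2\le i,j\le n-1$. For $0\le t\le n-2$, each of the levels
$n\pm t$ has
\begin{equation}
\label{node-count}
\left\lfloor (n-t)^2/4\right\rfloor\ \text{ full nodes}\qquad\text{and}\qquad
t(n-t-1)\ \text{ other nodes}.
\end{equation}
The other nodes are low on level $n-t$ and high on level $n+t$. Exactly
$\lfloor(n-t-2)^2/4\rfloor$ of the full nodes have $i,j\ge2$.

Each site carries three {\bf types} $+,-,\circ$. A {\bf step} goes from a site
$(x,k)$ to a site $(x',k+1)$ with $d(x,x')=1$. A step {\bf links} the types at its
two ends: it exchanges $+$ and $-$ if $x'=(i,j-1)$, and otherwise fixes them, as in
(c). It always fixes $\circ$.

\section{Proof of the lower bound}
\label{lower-section}

In this section only nodes $\nu=(x,k)$ with $r:=\min(i,j)\ge2$ are used. To each we
attach {\bf lower elements}, shortest in their double cosets, and {\bf upper
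elements}, longest in theirs. Their profiles at $x$ are as follows, and all satisfy
\eqref{profile-range}.
$$
\begin{array}{|l|l|l|}\hline
\text{node} & \text{lower elements} & \text{upper elements}\\ \hline\hline
\text{full} & v_\pm:(k,k,\pm),\quad v_\circ:(k-2,k+2) & w_\pm:(k,k,\pm),\quad w_\circ:(k-2,k+2)\\ \hline
\text{low} & v:(k,|x|) & w:(k-2,\,k-2+2r)\\ \hline
\text{high} & v:(k+2-2r,\,k+2) & w:(2n-|x|,\,k)\\ \hline
\end{array}
$$
The {\bf test pairs} at a full node are the six pairs $(v_p,w_q)$ with $p\ne q$, each
of {\bf weight} $1$. A low or high node has the single test pair $(v,w)$, of weight
$2$. In every test pair the first element is not below the second, by (d). On the
other hand, $v_p\le w_p$.

\begin{example}
In $D_4$ the only full node with $i,j\ge2$ is $((2,2),4)$. Its lower elements are
$$
v_+=[3,4,1,2],\qquad v_-=[-3,4,-1,2],\qquad v_\circ=[-1,2,-3,4].
$$
These are $s_2s_1s_3s_2$, $s_2s_0s_3s_2$ and $s_2s_0s_1s_2$, so here the three types
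are permuted by triality.
\end{example}

\begin{lemma}
\label{comparison-lemma}
Let $\nu=(x,k)$ and $\nu'=(x',k')$ be nodes.
\begin{enumerate}
\item[(i)] If $k-d(x,x')<k'$, then every lower element at $\nu$ is below every upper
element at $\nu'$.
\item[(ii)] If both nodes are full, and a step from $\nu$ to $\nu'$ links $p$ to $p'$,
then $v_{p'}(\nu')\le w_p(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $x'=(i',j')$ and $d=d(x,x')$, so that $k-d\le k'-2$ by parity. By
\eqref{cone-estimate}, every lower element $v$ at $\nu$ satisfies
\begin{equation}
\label{lower-estimate}
\alpha_v(x')\le\max\{|i'-j'|,\ k-d\},\qquad \beta_v(x')\le\max\{|x'|,\ k+2-d\}.
\end{equation}
This is direct at full and high nodes. At a low node one has $\beta=|x|$ and
$m=(|x|-k)/2$, and one also uses $|x|-d\le|x'|$. Thus $\alpha_v(x')\le k'-2$, and
$\beta_v(x')\le k'$ unless $\nu'$ is low. Together with (b), this puts
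$\pi_{x'}(v)$ below the profile of every upper element at $\nu'$. Now apply
Proposition~\ref{essential-proposition}.

For (ii), let $v=v_{p'}(\nu')$. If $p'=\circ$, then \eqref{cone-estimate} gives
$\alpha_v(x)\le k-2$ and $\beta_v(x)\le k+2$. If $p'=\pm$, it gives
$\beta_v(x)\le k$, and should $v$ have profile $(k,k)$ at $x$, its sign is $p$ by
(c). In both cases Proposition~\ref{essential-proposition} applies.
\end{proof}

A linear extension $\prec$ {\bf reverses} the pair $(v,w)$ if $w\prec v$. We use the
standard obstruction of dimension theory \cite{Trotter}: if $v\le w'$ and $v'\le w$,
then no linear extension reverses both $(v,w)$ and $(v',w')$.

\begin{lemma}
\label{weight-lemma}
The test pairs on $L$ consecutive levels that are reversed by one linear extension
have total weight at most $2L+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{comparison-lemma}(i), the reversed pairs on level $k$ all belong to one
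node $\nu_k$. Moreover, if $\nu_k$ and $\nu_{k+1}$ both exist, they are joined by a step.

We define numbers $f_k,g_k\in\{1,2\}$ such that the weight reversed on level $k$ is
at most $f_k+g_k-1$. Take $(f_k,g_k)=(1,1)$ if nothing is reversed, $(2,1)$ if
$\nu_k$ is low, and $(1,2)$ if $\nu_k$ is high. Suppose $\nu_k$ is full. Since
$v_p\le w_p$, the set of $(p,q)$ for which $(v_p,w_q)$ is reversed is a strict partial
order on the three types. Let $f_k$ be the number of types occurring as $p$, and
$g_k$ the number occurring as $q$. The order has exactly $f_k+g_k-1$ relations.

We claim that $g_k+f_{k+1}\le3$. If not, then $\nu_k=(x,k)$ is full or high, and
$\nu_{k+1}=(x',k+1)$ is full or low. Since $|x'|\le|x|+1\le k+1$, the node
$\nu_{k+1}$ is not low. Since $|x|\le|x'|+1\le2n-k$, the node $\nu_k$ is not high. So
both are full. As $g_k=f_{k+1}=2$, there are linked types $p,p'$ and reversed pairs
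$(v_q(\nu_k),w_p(\nu_k))$ and $(v_{p'}(\nu_{k+1}),w_{q'}(\nu_{k+1}))$. But
$$
v_q(\nu_k)\le w_{q'}(\nu_{k+1})\qquad\text{and}\qquad v_{p'}(\nu_{k+1})\le w_p(\nu_k)
$$
by the two parts of Lemma~\ref{comparison-lemma}, which is a contradiction.

Summing over the levels, the total weight is at most $2+3(L-1)+2-L=2L+1$.
\end{proof}

Any family of linear extensions whose intersection is the Bruhat order must reverse
every test pair. Counting weights on the levels $n-T,\ldots,n+T$ gives the following.

\begin{theorem}
\label{lower-theorem}
For $0\le T\le n-2$,
$$
\dim(D_n)\ \ge\ \frac1{4T+3}\sum_{t=-T}^{T}
\left(6\left\lfloor\frac{(n-|t|-2)^2}{4}\right\rfloor+2|t|\,(n-|t|-1)\right).
$$
\end{theorem}

Take $T=\frac12\sqrt{3n}+O(1)$. The summand is $\frac32n^2-n|t|+O(n)$, so the right side is
$$
\frac34n^2-\frac{3n^2}{16T}-\frac{nT}{4}+O(n)=\frac34n^2-\frac{\sqrt3}{4}n^{3/2}+O(n).
$$
This is the lower bound in Theorem~\ref{main-theorem}.

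\begin{proof}[Proof of Corollary~\ref{main-corollary}, given Theorem~\ref{main-theorem}]
The first assertion is clear. For the second we exhibit an antichain of
$\frac34n^2-O(n)$ join-irreducibles. At each full node of level $k=n$ with $r\ge2$,
take $v_+$, $v_-$ and the shortest element $v_*$ with profile $(k+2-2r,k+2)$.
Anything strictly below one of these has a strictly smaller profile at $x$. So
Proposition~\ref{essential-proposition} gives $v_\pm\in\Ess(w_\mp)$ and
$v_*\in\Ess(w_+)$. An element of $\Ess(w)$ is join-irreducible, since $w$ is an upper
bound for everything strictly below it.

The three elements at one node have incomparable profiles. All three satisfy
\eqref{lower-estimate}, so they lie below the upper elements at every other node of
level $n$. They therefore cannot lie above an element of the essential set of such an
upper element.
\end{proof}

\section{Proof of the upper bound}
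\label{upper-section}

\subsection{Chains of filters}
A {\bf filter} is an upward closed subset of $W$. Suppose we have $N$ chains of
filters, ordered by inclusion, such that whenever $u\not\le w$ some filter contains $u$
but not $w$. Counting the members of each chain that contain a given element then
embeds $W$ in $\ZZ^N$. This is also the mechanism behind the upper bound in
\eqref{Reading-bounds}, where all the filters are principal. We gain by mixing
principal filters with complements of principal ideals.

For every site $\nu=(x,k)$ define
$$
\begin{aligned}
A_\circ(\nu)&:=\{w:\beta_w(x)\ge k+2\}, &
A_\pm(\nu)&:=N_\circ(\nu)\setminus\{w:\pi_x(w)=(k,k,\mp)\},\\
N_\circ(\nu)&:=\{w:\alpha_w(x)\ge k\}, &
N_\pm(\nu)&:=A_\circ(\nu)\cup\{w:\pi_x(w)=(k,k,\mp)\}.
\end{aligned}
$$
These are filters by (d). The letters stand for ``above'' and ``not below''.

\begin{lemma}
\label{inclusion-lemma}
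Let $\nu=(x,k)$ and $\nu'=(x',k')$ be sites.
\begin{enumerate}
\item[(i)] If $p\ne q$, then $N_q(\nu)\supseteq A_p(\nu)$.
\item[(ii)] If a step from $\nu$ to $\nu'$ links $p$ to $p'$, then
$A_p(\nu)\supseteq A_{p'}(\nu')$ and $N_p(\nu)\supseteq N_{p'}(\nu')$.
\item[(iii)] If $k'-k\ge d(x,x')$, then $N_\circ(\nu)\supseteq A_\pm(\nu')$ and
$N_\pm(\nu)\supseteq A_\circ(\nu')$.
\item[(iv)] If $x=(1,j)$ with $j\le n$, then $A_\pm(x,k)\supseteq A_\circ(x,k+2)$ and
$N_\circ(x,k)\supseteq N_\pm(x,k+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\alpha\le\beta$. Part (iii) and the case $p=\circ$ of (ii)
follow from (a). Part (iv) holds because $\beta-\alpha\le2$ at such an $x$.

Now let $p=\pm$ in (ii). If $w\in A_{p'}(\nu')$, then $\alpha_w(x)\ge k$. If moreover
$w$ has profile $(k,k)$ at $x$, then its profile at $x'$ must be $(k+1,k+1,p')$, so
its sign at $x$ is $p$ by (c). Thus $w\in A_p(\nu)$. If $w\in N_{p'}(\nu')$, then
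$\beta_w(x)\ge k+2$ unless $w$ has profiles $(k+1,k+1,-p')$ at $x'$ and $(k,k)$ at
$x$. In that case its sign at $x$ is $-p$. Thus $w\in N_p(\nu)$.
\end{proof}

A family of filters {\bf serves} a low node $\nu$ if it contains $N_\circ(\nu)$, and a
high node if it contains $A_\circ(\nu)$. It serves a full node if it contains
$A_p(\nu)$ or $N_q(\nu)$ for each ordered pair $p\ne q$. The three filters $A_p$
suffice for this, as do the three filters $N_p$. So do the four filters
$A_p,A_q,N_p,N_q$ for any two types $p\ne q$.

\begin{lemma}
\label{serving-lemma}
If $N$ chains of filters serve all nodes except those over a set of $X$ positions,
then $\dim(D_n)\le N+4X+2n$.
\end{lemma}

\begin{proof}
Over an exceptional position, each of $A_+,A_-,A_\circ,N_\circ$ forms a chain as $k$
varies. With these added, all nodes are served. For each $x$ with $ij=0$ and $i,j<n$,
add the chain of filters $\{w:b_w(x)\ge t\}$.

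Let $u\not\le w$. By (d), either one of the last chains separates them, or there is a
position $x$ at which one of three things happens.
\begin{enumerate}
\item[$\bullet$] $k:=\alpha_u(x)>\alpha_w(x)$. Then $\nu=(x,k)$ is full or low,
$u\in A_p(\nu)$ for some sign $p$, and $w\notin N_q(\nu)$ for $q=\circ$.
\item[$\bullet$] $\beta_u(x)>\beta_w(x)=:k$. Then $\nu=(x,k)$ is full or high,
$u\in A_p(\nu)$ for $p=\circ$, and $w\notin N_q(\nu)$ for some sign $q$.
\item[$\bullet$] The profiles of $u$ and $w$ are $(k,k,p)$ and $(k,k,q)$ with $p\ne q$.
Then $\nu=(x,k)$ is full, $u\in A_p(\nu)$ and $w\notin N_q(\nu)$.
\end{enumerate}
In each case $A_p(\nu)\subseteq N_q(\nu)$, so both filters separate $u$ from $w$, and
the family contains one of them.
\end{proof}

We build chains from pieces called {\bf threads}. These are decreasing sequences of
filters attached to sites of weakly increasing level. Filters are regarded as
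labelled by their letter, type and site. If the {\bf end} of one thread contains the
{\bf beginning} of another, the two may be {\bf spliced}. The number of chains
obtained is the number of beginnings left unspliced. By
Lemma~\ref{inclusion-lemma}(ii), any path of steps carries one $A_\circ$-thread and
two $A_\pm$-threads, and likewise for $N$.

\subsection{The outer levels}
Away from level $n$, straight paths are enough.

\begin{lemma}
\label{outer-lemma}
Let $T\ge1$.
\begin{enumerate}
\item[(i)] The nodes of level at most $n-T$ are served by the following chains: one
ending at each $N_p(\nu)$ with $\nu$ full of level $n-T$, one ending at each
$N_\circ(\nu)$ with $\nu$ low of that level, and at most $n$ others.
\item[(ii)] The nodes of level at least $n+T$ are served by the following chains: one
beginning at each $A_p(\nu)$ with $\nu$ full of level $n+T$, one beginning at each
$A_\circ(\nu)$ with $\nu$ high of that level, and at most $n$ others.
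\end{enumerate}
\end{lemma}

\begin{proof}
All paths keep $j$ fixed. For (i), run $N_\pm$-threads through the full nodes,
increasing $i$ at each step. These all reach level $n-T$. Run $N_\circ$-threads
through the nodes, which are the sites with $|i-j|+2\le k\le2n-|x|$, decreasing $i$
at each step. Such a thread reaches level $n-T$ unless it stops earlier at some
$((1,j),k)$. If $k+2\le n-T$, then $((1,j),k+2)$ is full and an $N_+$-thread begins
there, so we splice by Lemma~\ref{inclusion-lemma}(iv). This leaves at most one
thread for each $j$.

For (ii), run $A_\pm$-threads through the full nodes, decreasing $i$. These all begin
on level $n+T$. Run $A_\circ$-threads through the nodes, which are the sites with
$|x|\le k\le2n-2-|i-j|$, increasing $i$. Such a thread begins on level $n+T$ or at
some $((1,j),k)$. In the second case, if $k-2\ge n+T$, splice it to the $A_+$-thread
ending at the full node $((1,j),k-2)$.
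\end{proof}

\subsection{Three nodes for the price of two}
The saving comes from the following local move, in which six threads serve three
full nodes on one level.

\begin{lemma}
\label{move-lemma}
Let $x_{-2},\ldots,x_2$ be a path of adjacent positions such that $(x_0,k)$ is a
site. There are six threads which begin at the filters $N_p(x_{\pm1},k-1)$, end at
the filters $A_p(x_{\pm1},k+1)$, and contain all four of $N_p,N_q,A_p,A_q$, for some
$p\ne q$, at each of $(x_{-2},k)$, $(x_0,k)$, $(x_2,k)$.
\end{lemma}

\begin{proof}
The four sites $(x_0,k)$, $(x_{-1},k-1)$, $(x_{-2},k)$, $(x_{-1},k+1)$ form a cycle of
steps. Following links around it gives a permutation $\theta$ of the types at
$(x_0,k)$ that fixes $\circ$. Define $\theta'$ in the same way using $x_1$ and $x_2$.
Choose types $p\ne q$ with $\{\theta(p),\theta'(q)\}=\{p,q\}$. If $\theta=\theta'$,
take the two signs. Otherwise one of $\theta,\theta'$ is the identity; take a sign on
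that side and $\circ$ on the other.

From $(x_{-1},k-1)$, send the thread linked to $p$ to $(x_0,k)$ and the other two to
$(x_{-2},k)$. From $(x_1,k-1)$, send the thread linked to $q$ to $(x_0,k)$ and the
other two to $(x_2,k)$. Each site on level $k$ now holds two threads, at filters
$N_e$ and $N_{e'}$ with $e\ne e'$. Continue them to $A_{e'}$ and $A_e$ at the same
site, by Lemma~\ref{inclusion-lemma}(i).

Send the threads at $(x_{\pm2},k)$ on to $(x_{\pm1},k+1)$. The types still missing at
$(x_{-1},k+1)$ and $(x_1,k+1)$ are those linked to $\theta(p)$ and $\theta'(q)$. The
two threads at $(x_0,k)$ supply them.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main-theorem}}
Let $n$ be large, and let $T$ be the largest multiple of $6$ with $T^2\le\frac34n$.
All implied constants below are absolute. By \eqref{node-count}, the number of chains
in Lemma~\ref{outer-lemma}(i) is
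\begin{equation}
\label{chain-count}
\frac34(n-T)^2+nT+O(n)=\frac34n^2-\frac{nT}{2}+O(n)=\frac34n^2-\frac{\sqrt3}{4}n^{3/2}+O(n).
\end{equation}
We will serve the nodes of levels $n-T,\ldots,n+T$, apart from those over $O(n)$
positions, by further threads. We then splice all but $O(n)$ of their beginnings, and
of the beginnings in Lemma~\ref{outer-lemma}(ii), to earlier ends. By
Lemma~\ref{serving-lemma}, this bounds $\dim(D_n)$ by \eqref{chain-count}.

Give a site $(x,k)$ the coordinates $\sigma=|x|-n$ and $\tau=k-n$, so that
$\sigma\equiv\tau\pmod2$. We call $\tau$ the {\bf time}. Full nodes are the sites with
$\sigma\le-|\tau|$, and all other nodes have $-|\tau|<\sigma\le|\tau|$. There are four steps:
\begin{enumerate}
\item[{\sf Step 1.}] cut the positions into paths;
\item[{\sf Step 2.}] use Lemma~\ref{move-lemma} along the inner part of each path;
\item[{\sf Step 3.}] lay threads along the outer part;
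\item[{\sf Step 4.}] splice.
\end{enumerate}

\vskip.1in
\noindent
{\sf Step 1.}
Choose $R\in\{6T,6T+1\}$ so that $s:=n-R$ is odd. For $1\le h\le(s-1)/2$ put
$$
\lambda_{2h-1}=h-1,\qquad \lambda_{2h}=s-1-h .
$$
The numbers $\lambda_1,\ldots,\lambda_{s-1}$ are a rearrangement of $0,\ldots,s-2$. We
define {\bf tracks} $1,\ldots,s-1$, where track $j$ has one position for each
$\sigma\ge-R-\lambda_j$. For $|x|\ge s$ it consists of the positions with second
coordinate $j$. For $2\le t\le s$, exactly $t-1$ tracks have $\lambda_j\ge s-t$, and
the $r$th of them gets the position $(t-r,r)$. When $t$ drops by one, a single track
stops and the rank $r$ of each other track drops by at most one. Hence every track is
a path of adjacent positions.

The tracks are disjoint, and they contain all positions with $|x|\le n+T$ except
$O(T^2)=O(n)$ having $j\ge s$. We set those aside, together with the two innermost
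positions of each track.

Call tracks $2h-1$ and $2h$ a {\bf couple}. For $\sigma\ge-R$, their positions with
equal $\sigma$ are at distance $2$. Give track $j$ the {\bf speed}
$\mu=2\lambda_j/(3n)\le\frac23$. The two speeds in a couple satisfy
\begin{equation}
\label{speed-sum}
\mu+\mu'=\frac{2(s-2)}{3n}=\frac23+O(1/T).
\end{equation}

\vskip.1in
\noindent
{\sf Step 2.}
Fix a track, with $\lambda=\lambda_j$ and speed $\mu$. For $h=1,2,\ldots$ let $t_h$ be
the largest odd integer not exceeding $T-2h/\mu$, and let $H$ be the number of $h$
with $t_h\ge1$. If $\mu=0$, take $H=0$. Then $H\le\mu T/2$, $t_1<T$, and
$t_h\ge t_{h+1}+2$.

Form a row of $M=\sum_{h\le H}(2t_h+1)$ {\bf blocks}, divided into consecutive groups
$1,\ldots,H$. Give the blocks of group $h$ the distinct {\bf dates}
$-t_h,\ldots,t_h$, with all the odd dates placed before all the even ones. Let
$c_r(\tau)$ be the number of blocks of date $\tau$ among the first $r$. Let $B$ be the
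odd integer in $\{-R-\lambda+1,-R-\lambda+2\}$, and put
$$
\gamma_0(\tau)=\begin{cases}B&\tau\text{ even},\\ B-1&\tau\text{ odd},\end{cases}
\qquad\qquad \gamma_r(\tau)=\gamma_0(\tau)+4r+2c_r(\tau).
$$
At time $\tau$, block $r$ occupies the sites with
$\gamma_{r-1}(\tau)<\sigma<\gamma_r(\tau)$. Since $\gamma_r(\tau)\not\equiv\tau\pmod 2$,
it has three sites on its date and two at all other times.

We claim that each $\gamma_r$ changes by $\pm1$ from one time to the next.
Equivalently, if $\tau$ is odd and $\tau'=\tau\pm1$, then
$c_r(\tau)-c_r(\tau')\in\{0,1\}$. Let block $r$ lie in group $h$. If
$|\tau|\le t_h$, then each earlier group contributes $1$ to both counts. Group $h$
contributes at least as much to $c_r(\tau)$ as to $c_r(\tau')$, because its odd dates
come first. If $|\tau|>t_h$, then group $h$ contributes to neither count. An earlier
group $h'$ contributes equally to both, unless $t_{h'}=|\tau|<|\tau'|$. That happens
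for at most one $h'$, and it favors $c_r(\tau)$. This proves the claim.

Consequently the two sites of a block move by parallel steps, except that around its
date they spread to three sites and return, exactly as in Lemma~\ref{move-lemma}. So
six threads serve the block for $-T\le\tau\le T$. They begin with the filters $N_p$ at
its two sites of time $-T$, and end with the filters $A_p$ at its two sites of time $T$.

Comparing the sum with an integral gives $M\le\frac12\mu T^2+\frac12\mu T$. Hence
$4M\le\lambda+\frac43T$, by the choice of $T$ and $\mu$. It follows that
\begin{equation}
\label{outer-wall}
\gamma_M(\tau)\le-4T+2,\qquad \gamma_M(\tau)=\gamma_M(-T)+\mu\,(T-|\tau|)+O(1).
\end{equation}

\vskip.1in
\noindent
{\sf Step 3.}
It remains to serve the nodes of the track with $\sigma>\gamma_M(\tau)$. Introduce the lines
$$
\begin{array}{lll}
\ell_1(\tau)=-\frac43T-\frac13\tau,\quad & \ell_2(\tau)=\tau & \quad(-T\le\tau\le0),\\[3pt]
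\ell_3(\tau)=-\frac83T+\frac13\tau,\quad & \ell_4(\tau)=-\frac43T-\tau & \quad(0\le\tau\le T).
\end{array}
$$
By \eqref{outer-wall}, they lie beyond $\gamma_M$. We use paths of four kinds: the
straight paths of velocity $+1$, those of velocity $-1$, the odd translates of
$\gamma_0$ (velocity $0$), and the odd translates of $\gamma_M$ (velocity $\mu$ before
time $0$ and $-\mu$ after it). The paths of each kind partition the sites. In each
region of the following table, lay the stated threads along the part of every path of
the stated velocity that lies in the region.
$$
\begin{array}{|c|l|l|}\hline
\text{times} & \text{region} & \text{threads (velocity)}\\ \hline\hline
 & \gamma_M<\sigma<\ell_1 & N_\circ\ (\mu),\quad N_\pm\ (\mu)\\
-T\le\tau\le0 & \ell_1\le\sigma\le\ell_2 & A_\circ\ (+1),\quad A_\pm\ (0)\\
 & \ell_2<\sigma\le-\tau & N_\circ\ (-1)\\ \hline
 & \gamma_M<\sigma<\ell_3 & A_\circ\ (-\mu),\quad A_\pm\ (-\mu)\\
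0\le\tau\le T & \ell_3\le\sigma<\ell_4 & N_\circ\ (-1),\quad N_\pm\ (0)\\
 & \ell_4\le\sigma\le\tau & A_\circ\ (+1)\\
 & \ell_4\le\sigma\le-\tau & A_\pm\ (-1)\\ \hline
\end{array}
$$
Every remaining node is now served.

\vskip.1in
\noindent
{\sf Step 4.}
Each thread of Steps 2 and 3 begins at time $-T$, at time $0$, or within a bounded
distance of one of the four lines.

{\it Time $-T$.} Since $\ell_1(-T)=\ell_2(-T)$, all but $O(1)$ beginnings on each
track are filters $N_p$ at full nodes or $N_\circ$ at sites with $|\sigma|\le T$. Only
$O(T^2)$ of the latter sites fail to be nodes. Splice the beginnings at nodes to the
chains of Lemma~\ref{outer-lemma}(i), which end at the same filters.

{\it Time $0$.} Here $\ell_1(0)=\ell_4(0)$. At sites with $\sigma\ge\ell_3(0)$, the
filters that begin are the same as those that end. At sites with
$\gamma_M(0)<\sigma<\ell_3(0)$, the three $N_p$ end and the three $A_p$ begin. Splice
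these by Lemma~\ref{inclusion-lemma}(i), using a cyclic permutation of the types.

{\it Time $T$.} Since $\ell_3(T)=\ell_4(T)$, every beginning on level $n+T$ in
Lemma~\ref{outer-lemma}(ii) is the end of one of our threads, except over the $O(n)$
positions set aside. Splice these.

{\it The four lines.} Paths of one kind are spaced $2$ apart. If their velocity $V$
differs from the velocity $V'$ of a line by at least $\frac13$, then
$\frac12|V-V'|\,t+O(1)$ of them cross it during any time interval of length $t$. Each
path carries one $\circ$-thread or two $\pm$-threads. Adding over the two tracks of a
couple and using \eqref{speed-sum}, the ends and beginnings occur at the following
rates, with total error $O(1)$ over any time interval.
$$
\begin{array}{|c||c|c||c|c|}\hline
 & N_\circ\text{ ends} & A_\pm\text{ begins} & N_\pm\text{ ends} & A_\circ\text{ begins}\\ \hline\hline
\ell_1 & 2/3 & 2/3 & 4/3 & 4/3\\ \hline
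\ell_2 & 2 & 2 & 0 & 0\\ \hline
\ell_3 & 4/3 & 4/3 & 2/3 & 2/3\\ \hline
\ell_4 & 0 & 0 & 2 & 2\\ \hline
\end{array}
$$
For instance, the first entry is $\frac12(\mu+\frac13)+\frac12(\mu'+\frac13)$. On
$\ell_2$ and $\ell_4$ the rates already agree on each track, and there we treat the
two tracks separately.

For each pair of equal nonzero rates, list the ends and the beginnings in order of
time. Match the $r$th end with the $(r+C)$th beginning, where $C$ is a large absolute
constant. This leaves $O(1)$ beginnings unmatched, and each matched beginning
$(x',k')$ comes at least $C/2-O(1)$ levels after its end $(x,k)$. By
Lemma~\ref{inclusion-lemma}(iii), we may splice provided $k'-k\ge d(x,x')$.

The lines $\ell_1$ and $\ell_3$ have velocity $\pm\frac13$ and lie in the part
$\sigma\ge-R$, where the tracks of a couple are at distance $2$. So on them
$d(x,x')\le\frac13(k'-k)+O(1)$, which suffices for large $C$. On $\ell_2$ and $\ell_4$
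both sites are on one track, so it suffices that neither $\tau-\sigma$ nor
$\tau+\sigma$ decreases from the end to the beginning. One of these is constant along
the line, and it increases because the end lies strictly on the earlier side of the
line and the beginning does not. The other increases for large $C$ because of the delay.

Thus $O(1)$ beginnings per couple remain unspliced along the lines, and $O(n)$ remain
in all. The total number of chains is therefore given by \eqref{chain-count}. Together
with Theorem~\ref{lower-theorem}, this proves Theorem~\ref{main-theorem}. \qed

\section{A question}
\label{question-section}

\begin{question}
Does
$$
\frac1n\left(\dim(D_n)-\frac34n^2+\frac{\sqrt3}{4}n^{3/2}\right)
$$
converge? Is $\dim(D_n)$ given exactly by a weight count like that of
Theorem~\ref{lower-theorem}, once the test pairs of the two spin nodes $s_0,s_1$ are
included?
\end{question}

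\noindent
Our lower bound ignores those pairs, and our construction loses a bounded number of
chains on each track. Both effects are of order $n$.

\end{document}
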